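\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{An elementary proof for the maximum deviation test of bio-equivalence in functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Dette and Kokot that their bootstrap test for the equivalence of two mean functions is consistent and has asymptotic level $\alpha$. The test statistic and all its bootstrap replicates are enclosed between the same two fixed continuous functionals. The level is then obtained from the portmanteau theorem by counting replicates. Neither empirical process theory nor a delta method is needed. On the boundary of the hypotheses the original proof uses the continuity of a limit distribution, which does not follow from the stated assumptions. We work under a weaker condition, and show by an example that without any such condition the type I error can tend to one.
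\end{abstract}

\section{Introduction} \label{sec1}

An equivalence test is meant to demonstrate that two treatments differ by less than a given margin; see \cite{wellek2010} for the finite dimensional theory. When the observations are curves, the margin becomes a band which has to contain the difference of two mean functions. \cite{fogarty2014} treated this problem by combining pointwise tests. \cite{dk2020} proposed to estimate the maximum deviation from the band instead, and to calibrate this estimate by a bootstrap restricted to the points where the maximum is nearly attained. Their main result (Theorem~3.1 of the arXiv version, to which all our comments refer) says that the rejection probability tends to $0$ in the interior of the null hypothesis, to $\alpha$ on its boundary and to $1$ under the alternative.

Results of this kind are usually derived from several general theorems. The original proof combines the Banach space theory of \cite{dka2020} with the bootstrap theorem for Donsker classes of \cite{gine1990}. The shortest alternative known to us is to insert the directional derivative of the supremum \citep{carcamo2020} into the framework of \cite{fang2019}. More recently, \cite{bastian2026} avoided functional limit theorems in related problems by using high-dimensional Gaussian approximation and anti-concentration inequalities.

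In this paper we show that a direct argument with textbook tools is sufficient. Section~\ref{sec2} describes the test and the steps of the existing proofs. Section~\ref{sec3} contains the theorem, the idea of the new proof and a counterexample for the degenerate case. The complete proof is given in the appendix. It takes for granted only the strong law of large numbers, Lyapunov's central limit theorem, and the Arzel\`a--Ascoli, Prokhorov and portmanteau theorems.

\section{The testing problem and the existing proofs} \label{sec2}

Let $X_{11},\ldots,X_{1m}$ and $X_{21},\ldots,X_{2n}$ be independent samples of i.i.d.\ random elements of $C([0,1])$ with means $\mu_1$ and $\mu_2$. Their H\"older norms of some order $\vartheta>1/4$ are assumed to have finite fourth moments (see Assumption~\ref{as1}). We put $N=m+n$, $\theta=\mu_1-\mu_2$ and $\hat\theta_N=\overline X_{1\cdot}-\overline X_{2\cdot}$. All limits are taken along a sequence of sample sizes with $m,n\to\infty$ and $m/N\to\tau\in(0,1)$.

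Let $\kappa_l,\kappa_u\colon[0,1]\to\R$ be the equivalence bounds. To treat both at once we use the compact set $I=[0,1]\times\{-1,1\}$. Every $f\in C([0,1])$ is regarded as a continuous function on $I$ through $f(t,\pm1)=\pm f(t)$, and the bounds are merged into $\kappa(t,1)=\kappa_u(t)$, $\kappa(t,-1)=-\kappa_l(t)$. The maximum deviation and its estimate are
\[
T=\sup_{x\in I}\big(\theta(x)-\kappa(x)\big),\qquad
\hat T_N=\sup_{x\in I}\big(\hat\theta_N(x)-\kappa(x)\big),
\]
where we exclude the trivial case $T=\infty$. The hypotheses are
\[
H_0\colon T\ge0\qquad\text{versus}\qquad H_1\colon T<0 .
\]
For continuous bounds, $H_1$ means that $\kappa_l<\theta<\kappa_u$ on $[0,1]$.

Both samples are resampled with replacement, independently for $r=1,\ldots,R$, and $\hat\theta_N^{*(r)}$ denotes the difference of the resampled means. Define
\[
Z_N=\sqrt N\,(\hat\theta_N-\theta),\qquad
Z_N^{*(r)}=\sqrt N\,(\hat\theta_N^{*(r)}-\hat\theta_N)
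\]
and, for a constant $c>0$,
\begin{equation}\label{boot}
\hat\cE_N=\Big\{x\in I\colon \hat\theta_N(x)-\kappa(x)\ge\hat T_N-c\,\frac{\log N}{\sqrt N}\Big\},\qquad
T_N^{*(r)}=\sup_{x\in\hat\cE_N}Z_N^{*(r)}(x).
\end{equation}
For $\alpha\in(0,1)$ let $z^*_{N,R}$ be the empirical $\alpha$-quantile of $T_N^{*(1)},\ldots,T_N^{*(R)}$, that is, the $\lceil\alpha R\rceil$-th smallest of these numbers. The test of \cite{dk2020} rejects $H_0$ if
\begin{equation}\label{test}
\sqrt N\,\hat T_N<z^*_{N,R}.
\end{equation}
The two estimated extremal sets in that reference are the intersections of $\hat\cE_N$ with the two components of $I$.

The original analysis of \eqref{test} has five steps.
\begin{itemize}
\item[(1)] Weak convergence of $Z_N$ is taken from a central limit theorem for mixing sequences in \cite{dka2020}.
\item[(2)] The limit distribution of $\sqrt N(\hat T_N-T)$ is obtained from a stochastic expansion.
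\item[(3)] The space $C([0,1])$ is embedded into a space $\ell^\infty(\mathcal F)$, where the bootstrap theorem for Donsker classes applies, and the conclusion is transferred back.
\item[(4)] The estimation of the extremal sets is handled by reference to the arguments for Lemma~B.3 in \cite{dka2020}.
\item[(5)] The level is deduced from Lemma~4.2 in \cite{buecher2019}. This requires a continuous limit distribution, for which \cite{gaenssler2007} is cited.
\end{itemize}

\begin{rem}
{\rm The approach of \cite{fang2019} replaces step (2) by a delta method. It takes the conclusions of (1) and (3) as hypotheses. One also has to establish Hadamard directional differentiability, the consistency of an estimator of the derivative, and regularity of the limit distribution at its quantile.}
\end{rem}

\section{Level and consistency by a two-sided bound} \label{sec3}

The function $d=T-(\theta-\kappa)$ on $I$ is non-negative and has infimum $0$. We define the extremal set by
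\[
\cE=\bigcap_{\delta>0}\overline{\{d\le\delta\}} .
\]
It is compact and non-empty. For continuous bounds it equals $\{d=0\}$ and consists of the two extremal sets of \cite{dk2020}. Let $Z$ be the centred Gaussian element of $C([0,1])$ with covariance kernel
\[
k(s,t)=\frac1\tau\cov(X_{11}(s),X_{11}(t))+\frac1{1-\tau}\cov(X_{21}(s),X_{21}(t)),
\]
whose existence is shown in the appendix, and put $W=\max_{x\in\cE}Z(x)$.

Our proof is based on the non-random functionals
\begin{equation}\label{phi}
\Phi_0(f)=\max_{x\in\cE}f(x),\qquad \Phi_\delta(f)=\sup_{d(x)\le\delta}f(x)\quad(\delta>0).
\end{equation}
For fixed $\delta>0$ we will see that, with probability tending to one,
\begin{equation}\label{bound}
\begin{split}
\Phi_0(Z_N)&\le\sqrt N(\hat T_N-T)\le\Phi_\delta(Z_N),\\
\Phi_0(Z_N^{*(r)})&\le T_N^{*(r)}\le\Phi_\delta(Z_N^{*(r)})\qquad\text{for all } r.
\end{split}
\end{equation}
These inequalities have no remainder terms, and the event on which they hold depends on the data only. They replace steps (2) and (4), and they reduce the treatment of the quantile in step (5) to Chebyshev's inequality for two binomial counts. We never have to show that $\hat\cE_N$ or $z^*_{N,R}$ converges. Steps (1) and (3) become two instances of one fourth moment calculation.

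\begin{theorem}\label{thm1}
Suppose that Assumption~\ref{as1} in Section~\ref{secA21} holds.
\begin{itemize}
\item[(a)] If $T=0$ and
\begin{equation}\label{nd}
\P(W=0)<\alpha,
\end{equation}
then
\[
\lim_{m,n,R\to\infty}\P\big(\sqrt N\,\hat T_N<z^*_{N,R}\big)=\alpha .
\]
If $T>0$, then for every $R\in\N$
\[
\lim_{m,n\to\infty}\P\big(\sqrt N\,\hat T_N<z^*_{N,R}\big)=0 .
\]
\item[(b)] If $T<0$, then for every $R\in\N$
\[
\lim_{m,n\to\infty}\P\big(\sqrt N\,\hat T_N<z^*_{N,R}\big)=1 .
\]
\end{itemize}
\end{theorem}

\begin{rem}\label{rem1}~
{\rm
\begin{itemize}
\item[(a)] This is Theorem~3.1 of \cite{dk2020}, except that condition \eqref{nd} is not stated there. Their proof uses the stronger property that $W$ has no atoms, and Example~\ref{ex1} shows that the assertion for $T=0$ is false if the condition is simply omitted. By Lemma~\ref{lem3}, \eqref{nd} holds for every $\alpha$ if $k(t,t)>0$ at all extremal points.
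\item[(b)] No relation between $R$ and $N$ is required, and the bounds $\kappa_l,\kappa_u$ need not be continuous. The proof encloses the rejection event between measurable events. If the bounds are so irregular that this event is not measurable, the limits therefore hold for both its inner and its outer probability.
\item[(c)] The individual devices have well known predecessors. Enclosing an estimated set between two deterministic sets is common in the literature on functional inequalities \citep{linton2010,clr2013,lee2018}. The first line of \eqref{bound} is close to estimates in the proof of Theorem~2.1 of \cite{carcamo2020}, who also use the set $\cE$ for discontinuous functions; such localization goes back to \cite{ragha1973}. Treating the bootstrap as sampling from a convergent sequence of laws is in the spirit of \cite{bickel1981} and \cite{beran1984}, and the dyadic argument in Lemma~\ref{lem1} is Kolmogorov's. The content of Lemma~\ref{lem3} is classical \citep{ylvisaker1968,tsirelson1975}, as is the method of varying one Gaussian coordinate \citep[see][]{davydov1998}. Our contribution is the direct passage from \eqref{bound} to the theorem, together with the following example.
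\end{itemize}}
\end{rem}

\begin{example}\label{ex1}
{\rm Let $\varepsilon_{jp}$ ($j\ge1$, $p\ge0$) be independent symmetric random signs. Define $\eta_j(0)=0$ and $\eta_j(2^{-p})=2^{-p}\varepsilon_{jp}$, and interpolate linearly, so that $|\eta_j(t)|\le t$. Consider
\[
X_{1j}(t)=1-t+\eta_j(t),\qquad X_{2j}\equiv0,\qquad \kappa_u=-\kappa_l\equiv1 .
\]
All paths are bounded by $1$ and Lipschitz with constant $4$, so the assumptions of \cite{dk2020} are satisfied. We have $T=0$, $\cE=\{(0,1)\}$ and $W=0$. Since $1-2t\le\hat\theta_N(t)\le1$, also $\hat T_N=0$, and $\hat\cE_N$ contains $(2^{-p},1)$ for all $p$ beyond a non-random index.

If $M_j$ counts how often $X_{1j}$ is drawn in the first resample, then
\[
Z_N^{*(1)}(2^{-p})=2^{-p}\,\frac{\sqrt N}{m}\sum_{j=1}^m(M_j-1)\varepsilon_{jp}.
\]
Given $(M_1,\ldots,M_m)\ne(1,\ldots,1)$, the sums on the right are i.i.d.\ in $p$, symmetric and non-degenerate. Almost surely infinitely many of them are positive. Hence $\P(T_N^{*(1)}\le0)\le m!/m^m$. The test fails to reject only if at least $\alpha R$ replicates are non-positive, so Markov's inequality gives, for every $R$,
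\[
\P\big(\sqrt N\,\hat T_N<z^*_{N,R}\big)\ge1-\frac{m!}{\alpha\, m^m}\longrightarrow1 .
\]
Thus equivalence is claimed with probability tending to one although $H_0$ is true.}
\end{example}

\newpage
\appendix
\section{Appendix: proofs} \label{secA}

\subsection{Weak convergence in $C([0,1])$} \label{secA1}

We write $\rightsquigarrow$ for weak convergence in $(C([0,1]),\|\cdot\|_\infty)$ and use two standard facts \citep[see][]{billingsley1968}. By Prokhorov's theorem, every subsequence of a tight sequence has a weakly convergent subsequence. By the portmanteau theorem, if $V_N\rightsquigarrow V$, then for continuous $\Phi\colon C([0,1])\to\R$ and $y\in\R$
\begin{equation}\label{port}
\begin{split}
\liminf\P(\Phi(V_N)<y)&\ge\P(\Phi(V)<y),\\
\limsup\P(\Phi(V_N)\le y)&\le\P(\Phi(V)\le y).
\end{split}
\end{equation}

The functionals in \eqref{phi} are Lipschitz with constant $1$, and
\begin{equation}\label{mono}
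\Phi_\delta(f)\downarrow\Phi_0(f)\qquad\text{as }\delta\downarrow0 .
\end{equation}
Indeed, $\Phi_\delta(f)$ is the maximum of $f$ over the compact set $\overline{\{d\le\delta\}}\supset\cE$, and every cluster point of maximizers as $\delta\downarrow0$ belongs to $\cE$.

\subsection{Proofs for Section \ref{sec3}} \label{secA2}

\subsubsection{The assumption and a limit theorem for sample and bootstrap} \label{secA21}

Let $\|f\|_\vartheta=\|f\|_\infty+\sup_{s\ne t}|f(s)-f(t)|/|s-t|^\vartheta$. The following assumption is implied by Assumption~A.1 of \cite{dk2020}.

\begin{assumption}\label{as1}
The sequences $(X_{1j})_{j\in\N}$ and $(X_{2j})_{j\in\N}$ are independent, each consists of i.i.d.\ elements of $C([0,1])$, and $\E\|X_{i1}\|_\vartheta^4<\infty$ for $i=1,2$ and some $\vartheta>1/4$.
\end{assumption}

By dominated convergence, the mean functions and covariance kernels are then continuous.

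\begin{lemma}\label{lem1}
For each $m$ let $Y_{m1},\ldots,Y_{mm}$ be i.i.d.\ in $C([0,1])$. Suppose that $\sup_m\E\|Y_{m1}\|_\vartheta^4<\infty$ with $\vartheta>1/4$, and that $\cov(Y_{m1}(s),Y_{m1}(t))\to\gamma(s,t)$ for rational $s,t$, where $\gamma$ is continuous. Then
\[
G_m=\frac1{\sqrt m}\sum_{j=1}^m(Y_{mj}-\E Y_{mj})
\]
converges weakly to a centred Gaussian element of $C([0,1])$ with covariance $\gamma$.
\end{lemma}

\noindent\textbf{Proof.}
Centred i.i.d.\ real variables satisfy
\[
\E\Big(\frac1{\sqrt m}\sum_{j=1}^m\xi_j\Big)^4=\frac1m\E\xi_1^4+3\,\frac{m-1}m(\E\xi_1^2)^2\le3\,\E\xi_1^4 .
\]
Hence $\E G_m(0)^4\le K^4$ and $\E|G_m(s)-G_m(t)|^4\le K^4|s-t|^{4\vartheta}$ with $K$ independent of $m$. Put $\Delta_p(f)=\max_{1\le i\le2^p}|f(i2^{-p})-f((i-1)2^{-p})|$. Bounding a maximum of fourth powers by their sum gives $\E\Delta_p(G_m)\le K2^{-p(\vartheta-1/4)}$. Therefore, for fixed $0<\beta<\vartheta-1/4$,
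\[
H(f)=|f(0)|+\sum_{p\ge0}2^{\beta p}\Delta_p(f)\qquad\text{satisfies}\qquad\sup_m\E H(G_m)<\infty .
\]
If $f$ is continuous and $|s-t|\le2^{-q}$, rounding $s$ and $t$ down to the grids of mesh $2^{-q},2^{-q-1},\ldots$ yields
\[
|f(s)-f(t)|\le2\sum_{p\ge q}\Delta_p(f)\le2^{1-\beta q}H(f).
\]
So the sets $\{H\le L\}$ are relatively compact by the Arzel\`a--Ascoli theorem, and $(G_m)$ is tight by Markov's inequality.

Apply Lyapunov's theorem to linear combinations of values of $G_m$ at rational points. It shows that every subsequential limit is centred Gaussian with covariance $\gamma$ at these points, and by continuity at all points. This determines the limit. \hfill$\Box$

\medskip

Let $\P^*$ and $\E^*$ denote probability and expectation given the data. The lemma applies to $Y_{mj}=X_{1j}$. For almost every data sequence it also applies, under $\P^*$ and with the same $\gamma$, to draws with replacement from $X_{11},\ldots,X_{1m}$. Its hypotheses then say that $m^{-1}\sum_{j\le m}\|X_{1j}\|_\vartheta^4$ is bounded and that countably many empirical covariances converge, and both follow from the strong law of large numbers. The same holds for the second sample. By independence and $m/N\to\tau$,
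\begin{equation}\label{clt}
Z_N\rightsquigarrow Z,\qquad\text{and almost surely}\quad Z_N^{*(1)}\rightsquigarrow Z\ \text{ under }\P^* .
\end{equation}
In particular $\|Z_N\|_\infty=O_\P(1)$ and, after averaging over the data, $\|Z_N^{*(1)}\|_\infty=O_\P(1)$.

\subsubsection{The two-sided bound and the atoms of $W$} \label{secA22}

Write $S_N=\sqrt N(\hat T_N-T)$. Since $\hat\theta_N-\kappa=T-d+Z_N/\sqrt N$ and $\inf d=0$, we have
\begin{equation}\label{SN}
S_N=\sup_{x\in I}\big(Z_N(x)-\sqrt N\,d(x)\big),\qquad|S_N|\le\|Z_N\|_\infty .
\end{equation}

\begin{lemma}\label{lem2}
The inequalities \eqref{bound} hold whenever $2\|Z_N\|_\infty<c\log N\le\delta\sqrt N/2$.
\end{lemma}

\noindent\textbf{Proof.}
By \eqref{boot}, a point $x$ belongs to $\hat\cE_N$ if and only if
\[
d(x)\le\big(c\log N+Z_N(x)-S_N\big)/\sqrt N .
\]
By \eqref{SN}, the right-hand side lies between $\delta'=(c\log N-2\|Z_N\|_\infty)/\sqrt N>0$ and $\delta$. Thus $\{d\le\delta'\}\subset\hat\cE_N\subset\{d\le\delta\}$, and
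\[
\Phi_0(f)\le\sup_{\hat\cE_N}f\le\Phi_\delta(f)\qquad\text{for every }f\in C([0,1]).
\]
The choice $f=Z_N^{*(r)}$ gives the second line of \eqref{bound}. By the definition of $\hat\cE_N$, the supremum in \eqref{SN} may be restricted to this set, so $S_N\le\sup_{\hat\cE_N}Z_N\le\Phi_\delta(Z_N)$. Finally $S_N\ge\Phi_u(Z_N)-\sqrt N u$ for every $u>0$, and $u\downarrow0$ gives $S_N\ge\Phi_0(Z_N)$. \hfill$\Box$

\begin{lemma}\label{lem3}
If $\var\,Z(x)>0$ for all $x\in\cE$, then $W$ has no atoms. Otherwise $W\ge0$ almost surely, and $0$ is its only possible atom.
\end{lemma}

\noindent\textbf{Proof.}
Let $\cE_+=\{x\in\cE\colon\var\,Z(x)>0\}$ and $y\in\cE_+$. The continuous function $h=\cov(Z(\cdot),Z(y))/\var\,Z(y)$ exceeds $1/2$ on an open neighbourhood $U$ of $y$ in $\cE$. The process $V=Z-Z(y)h$ is uncorrelated with $Z(y)$, hence independent of it. For fixed $V$,
\[
\sup_UZ=\sup_U\big(V+Z(y)h\big)
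\]
is a strictly increasing function of the non-degenerate normal variable $Z(y)$. Therefore $\sup_UZ$ has no atoms.

Countably many such sets $U$ cover $\cE_+$. On $\cE\setminus\cE_+$ the process $Z$ vanishes almost surely, because it is continuous and does so on a countable dense subset. The maximum $W$ is attained. It thus equals one of countably many variables without atoms, or it is attained on $\cE\setminus\cE_+$ and equals $0$. Both assertions follow. \hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm1}} \label{secA23}

Let first $T\ne0$ and let $R$ be fixed. The test rejects if and only if $\sqrt N\,T<z^*_{N,R}-S_N$. By \eqref{SN} and \eqref{clt},
\[
|z^*_{N,R}-S_N|\le\max_{r\le R}\|Z_N^{*(r)}\|_\infty+\|Z_N\|_\infty=O_\P(1).
\]
So the rejection probability tends to $0$ if $T>0$ and to $1$ if $T<0$.

Now let $T=0$, so that the test rejects if and only if $S_N<z^*_{N,R}$. Let $F$ be the distribution function of $W$. By Lemma~\ref{lem3} and \eqref{nd}, either $F$ is continuous, or $F(0)<\alpha$ and $F$ has no jump in $(0,\infty)$. In both cases, given $\varepsilon>0$, there are continuity points $a<b$ of $F$ with
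\[
\alpha-\varepsilon<F(a)<\alpha<F(b)<\alpha+\varepsilon .
\]
By \eqref{mono} we can fix $\delta>0$ such that
\[
\P(\Phi_\delta(Z)<a)>\alpha-\varepsilon,\qquad\P(\Phi_\delta(Z)<b)>\alpha .
\]

Consider the proportions
\[
A=\frac1R\,\#\big\{r\le R\colon\Phi_0(Z_N^{*(r)})\le a\big\},\qquad
B=\frac1R\,\#\big\{r\le R\colon\Phi_\delta(Z_N^{*(r)})<b\big\}.
\]
By \eqref{port} and \eqref{clt}, almost surely $\limsup\E^*A<\alpha<\liminf\E^*B$. Given the data, $A$ and $B$ are binomial proportions with variance at most $1/(4R)$. Chebyshev's inequality and dominated convergence give $\P(A<\alpha<B)\to1$ as $m,n,R\to\infty$. By Lemma~\ref{lem2} and $\|Z_N\|_\infty=O_\P(1)$, the inequalities \eqref{bound} also hold on an event of probability tending to one.

On the intersection of these two events, fewer than $\alpha R$ of the replicates $T_N^{*(r)}$ are at most $a$, and more than $\alpha R$ of them are below $b$. Hence $a<z^*_{N,R}<b$, and the first line of \eqref{bound} shows that
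\[
\Phi_\delta(Z_N)<a\quad\Longrightarrow\quad S_N<z^*_{N,R}\quad\Longrightarrow\quad\Phi_0(Z_N)\le b .
\]
A second application of \eqref{port} and \eqref{clt} yields
\[
\alpha-\varepsilon\le\liminf_{m,n,R\to\infty}\P(S_N<z^*_{N,R})\le\limsup_{m,n,R\to\infty}\P(S_N<z^*_{N,R})\le\alpha+\varepsilon .
\]
Since $\varepsilon>0$ was arbitrary, the theorem is proved. \hfill$\Box$

\end{document}
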